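\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}_N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary proof that the Bethe ansatz\\ for the periodic ASEP is complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider the asymmetric simple exclusion process (ASEP) with $N$ particles on a ring of $L$ sites. We give a short proof of the theorem of Brattain, Do and Saenz that, outside a finite set of hopping rates, the Bethe ansatz produces a basis of $\binom{L}{N}$ eigenstates. We first treat the totally asymmetric process and then apply the implicit function theorem. The Jacobian that this requires is non-zero because every non-zero algebraic integer has a conjugate of modulus at least one.
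\end{abstract}

\tableofcontents
\setlength{\parskip}{6pt}

\section{Introduction}

\subsection{Background}

In the periodic asymmetric simple exclusion process (ASEP), $N$ particles move on a ring of $L$ sites. Each jumps one step to the right at rate $p$, the \emph{hopping rate}, and one step to the left at rate $q=1-p$. Jumps onto occupied sites are suppressed. The cases $p=0$ and $p=1$ are called totally asymmetric (TASEP).

The ansatz of Bethe~\cite{Bethe}, applied to this process by Gwa and Spohn~\cite{GS}, builds eigenstates from the solutions of a system of algebraic equations. It is \emph{complete} if these eigenstates span the whole space. Brattain, Do and Saenz~\cite{BDS}, following Langlands and Saint-Aubin~\cite{LSA}, approached completeness by counting solutions with blow-ups, the Lefschetz theorem and an enumeration of forests. Iwao~\cite{Iwao} recently gave a simpler count, using intersection theory and degeneration to $p=0$. His count is with multiplicity, and he points out that completeness further requires the resulting vectors to be non-zero and linearly independent.

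For the TASEP, Iwao and Motegi~\cite{IM}, building on Prolhac~\cite{Prolhac}, showed that there are $\binom{L}{N}$ solutions with multiplicity, and Li and Saenz~\cite{LS} obtained an expansion in Bethe eigenstates. In both works, multiple solutions are avoided by twisting the model with a generic extra parameter.

We prove the main theorem of~\cite{BDS}, including linear independence, in the following form. The terms are defined in Section~\ref{sec:ansatz}.

\begin{maintheorem}\label{main}
Let $1\le N\le L-1$. For all but finitely many $p\in\C$, the Bethe ansatz for the periodic ASEP is complete: there are $\binom{L}{N}-1$ regular solutions of the Bethe ansatz equations whose Bethe vectors, together with that of the stationary solution, form a basis of eigenstates.
\end{maintheorem}

For $N=0$ or $N=L$ there is a single state and nothing to prove. The proof also shows that $p=0$ and $p=1$ are never exceptional, so the untwisted TASEP generator is diagonalizable. The only facts that we quote beyond basic algebra and complex analysis are the holomorphic implicit function theorem and Chevalley's theorem on constructible sets.

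Several ideas are borrowed. Deformation from a tractable value of a parameter is a familiar route to completeness~\cite{Dorlas,TV}, and the value $p=0$ is the one used in~\cite{Iwao}. The reduction of the TASEP equations to one variable comes from~\cite{GS,GM}. Our polynomial $\Phi$ is, up to normalization, the restriction to a line of the equation of the plane curve in~\cite{IM}, and Lemma~\ref{lem:Phi} is a version of the count given there. The operators in Proposition~\ref{prop:indep} play the usual role of the five-vertex transfer matrix~\cite{MS}. The step that appears to be new is Lemma~\ref{lem:key}. It rules out multiple solutions without a twist, by a classical observation on algebraic integers of the kind used by Kronecker.

\subsection{ASEP and the Bethe ansatz}\label{sec:ansatz}

Write $[n]=\{1,\dots,n\}$ and $M=\binom{L}{N}$, and let
\[
\Omega=\{x\in\Z^N \mid x_1<\dots<x_N<x_1+L\}.
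\]
The space $\X$ of functions on $N$-particle configurations of the ring consists of the functions $u:\Omega\to\C$ that satisfy
\begin{equation}\label{periodic}
u(x_1,\dots,x_N)=u(x_2,\dots,x_N,x_1+L).
\end{equation}
The values of $u$ at the $M$ points with $1\le x_1<\dots<x_N\le L$ are coordinates on $\X$.

Let $\eps_1,\dots,\eps_N$ be the standard basis of $\Z^N$, and put $\eps_{N+1}=\eps_1$ and $x_{N+1}=x_1+L$. Grouping the jumps according to the gap in which they occur, the master equation reads $\partial u/\partial t=Hu$, where
\begin{equation}\label{H}
(Hu)(x)=\sum_{i\in[N]:\ x_{i+1}>x_i+1}\big[\,p\,u(x-\eps_{i+1})+q\,u(x+\eps_i)-u(x)\,\big].
\end{equation}

Put $S(a,b)=p+qab-a$. The \emph{Bethe ansatz equations} for $\vec z=(z_1,\dots,z_N)\in\C^N$ are
\begin{equation}\label{bethe}
z_j^L=(-1)^{N-1}\prod_{i=1}^N\frac{S(z_j,z_i)}{S(z_i,z_j)}\qquad\text{for } j\in[N].
\end{equation}

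\begin{definition}
A solution of~\eqref{bethe} is \emph{regular} if the $z_i$ are distinct and non-zero and $S(z_i,z_j)\ne0$ for all $i,j\in[N]$. Its \emph{Bethe vector} is
\begin{equation}\label{vector}
u_{\vec z}(x)=\sum_{\sigma\in S_N}A_\sigma\prod_{i=1}^N z_{\sigma(i)}^{x_i},
\qquad
A_\sigma=\operatorname{sgn}(\sigma)\prod_{i<j}S(z_{\sigma(i)},z_{\sigma(j)}).
\end{equation}
\end{definition}

Dividing by $A_{\mathrm{id}}\neq0$ gives the customary amplitudes, which are products over inversions. Reordering the $z_i$ changes $u_{\vec z}$ by at most a sign, so we always count solutions up to reordering.

Once denominators are cleared, equations~\eqref{bethe} also have the \emph{stationary solution} $(1,\dots,1)$, which is not regular. All of its plane waves equal $1$ and, as in~\cite{BDS}, its Bethe vector is the constant function $\mathbf 1$. Clearly $H\mathbf 1=0$.

The remaining sections are arranged as follows. The whole proof of Theorem~\ref{main} is in Sections~\ref{sec:setup} and~\ref{sec:proof}.
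\begin{itemize}
\item In Section~\ref{sec:example}, we look at an example with two particles.
\item In Section~\ref{sec:setup}, we verify the ansatz, specialize to $p=0$ and prove the arithmetic lemma.
\item In Section~\ref{sec:proof}, we find a basis of Bethe vectors at $p=0$ and deform it.
\item In Section~\ref{sec:nongeneric}, we record what the proof says about the exceptional hopping rates.
\item In Appendix~\ref{sec:number}, we show that for generic $p$ there are no further regular solutions.
\end{itemize}

\section{A two-particle example}\label{sec:example}

Take $N=2$, $L=4$ and $p=0$, a case also worked out in~\cite{IM}. Equations~\eqref{bethe} become
\[
z_1^2(1-z_1)^2=z_2^2(1-z_2)^2=y,\qquad y=-(1-z_1^{-1})(1-z_2^{-1}).
\]
There are five regular solutions, given by
\[
(z_1+z_2,\ z_1z_2,\ y)=(1,\ \pm\sqrt{-1},\ -1),\qquad(-1,\ 1,\ -3),\qquad
\Big(\tfrac{1\pm\sqrt{-7}}2,\ -1,\ -\tfrac{1\pm\sqrt{-7}}2\Big).
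\]
Together with $y=0$ for the stationary solution, these values of $y$ are the zeros of
\[
y(y+1)^2(y+3)(y^2+y+2).
\]
This polynomial is monic with integer coefficients, and that is the feature we shall use. Note that two different solutions share the value $y=-1$. They also share the eigenvalue $z_1+z_2-2=-1$. So we cannot expect the polynomial to have simple zeros, or $H$ alone to separate the Bethe vectors.

\section{The algebraic set-up}\label{sec:setup}

\subsection{Bethe vectors}

We begin with the standard verification of the ansatz, regarding~\eqref{vector} as a function on all of $\Z^N$.

\begin{lemma}\label{lem:ansatz}
If $\vec z$ is a regular solution, then $u=u_{\vec z}$ satisfies~\eqref{periodic} on $\Z^N$, and
\begin{equation}\label{boundary}
p\,u(x-\eps_{i+1})+q\,u(x+\eps_i)-u(x)=0
\end{equation}
for all $x\in\Z^N$ and $i\in[N]$ with $x_{i+1}=x_i+1$. Consequently $Hu=\sum_j(p/z_j+qz_j-1)\,u$.
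\end{lemma}

\begin{proof}
Given $\sigma$, let $j=\sigma(N)$ and let $\sigma'=(j,\sigma(1),\dots,\sigma(N-1))$ in one-line notation. The $j$th equation of~\eqref{bethe} says that $A_\sigma z_j^L=A_{\sigma'}$. This matches the terms on the two sides of~\eqref{periodic}.

For $i<N$, put $a=z_{\sigma(i)}$ and $b=z_{\sigma(i+1)}$. The contribution of $\sigma$ to~\eqref{boundary} is $\operatorname{sgn}(\sigma)S(a,b)S(b,a)(ab)^{x_i}$ times a factor symmetric in $a$ and $b$. It cancels the contribution of the permutation obtained by exchanging $\sigma(i)$ and $\sigma(i+1)$. The case $i=N$ follows from the case $i=N-1$ by~\eqref{periodic}, and is vacuous if $N=1$.

By~\eqref{boundary}, the sum in~\eqref{H} may be extended over all $i\in[N]$. The extended sum multiplies each term of~\eqref{vector} by $\sum_j(p/z_j+qz_j-1)$.
\end{proof}

\subsection{The totally asymmetric equations}

At $p=0$ we have $S(a,b)=a(b-1)$. Define
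\begin{equation}\label{fd}
f(z)=z^{L-N}(1-z)^N,\qquad d(z)=Lz-(L-N),\qquad\text{so that}\qquad
\frac{f'(z)}{f(z)}=\frac{d(z)}{z(z-1)}.
\end{equation}
The regular solutions at $p=0$ are then the sets of $N$ distinct numbers $z_i\notin\{0,1\}$ such that
\begin{equation}\label{tasep}
f(z_1)=\dots=f(z_N)=y,\qquad\text{where}\qquad y=-\prod_{i=1}^N\frac{z_i-1}{z_i}.
\end{equation}

The next lemma concerns the factors of the Jacobian of this system, which is known as the Gaudin determinant. The same factors appear as denominators in the expansion of Li and Saenz~\cite{LS}.

\begin{lemma}\label{lem:key}
Let $y$ be a non-zero algebraic integer, and let $z_1,\dots,z_N$ be roots of $f(z)=y$, not necessarily distinct. Then
\[
d(z_i)\ne0\quad\text{for all } i,\qquad\text{and}\qquad\sum_{i=1}^N\frac1{d(z_i)}\ne1.
\]
In particular, every root of $f(z)=y$ is simple.
\end{lemma}

\begin{proof}
The hypotheses and conclusions are unchanged when an automorphism of $\overline{\mathbb Q}$ is applied to $y,z_1,\dots,z_N$. The product of the conjugates of $y$ is a non-zero integer, so we may assume that $|y|\ge1$.

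Let $f(z)=y$ and write $d=d(z)$. Suppose that $|d-N/2|\le N/2$. Then $|d|\le N$ and $|d-N|\le N$, so
\[
|z|=\frac{|d+L-N|}{L}\le1\qquad\text{and}\qquad|z-1|=\frac{|d-N|}{L}<1.
\]
This gives $|y|=|f(z)|<1$, a contradiction. Hence $|d-N/2|>N/2$, that is, $|d|^2>N\operatorname{Re}d$. Thus $d\ne0$ and $\operatorname{Re}(1/d)<1/N$, and the sum in the statement has real part less than $1$. The last assertion follows from~\eqref{fd}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Counting the totally asymmetric solutions}

For $y\ne0$, let $r_1,\dots,r_L$ be the roots of $f(z)=y$, listed with multiplicity. None equals $0$ or $1$. For each $N$-element subset $I\subseteq[L]$, put
\[
h_I=y\prod_{i\in I}\frac{r_i}{r_i-1},\qquad\text{and let}\qquad\Phi(y)=\prod_{I}(1+h_I).
\]
The numbers $(r_i)_{i\in I}$ satisfy~\eqref{tasep} exactly when $h_I=-1$. Where the roots are simple, they are locally holomorphic in $y$, and~\eqref{fd} gives $y\,r_i'=r_i(r_i-1)/d(r_i)$. Therefore
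\begin{equation}\label{logder}
\frac{h_I'}{h_I}=\frac1y\bigg(1-\sum_{i\in I}\frac1{d(r_i)}\bigg).
\end{equation}

\begin{lemma}\label{lem:Phi}
The function $\Phi$ is a monic polynomial of degree $M$ with integer coefficients, and it vanishes to order at most one at $y=0$.
\end{lemma}

\begin{proof}
The substitution $z=w/(w-1)$ shows that the numbers $w_i=r_i/(r_i-1)$ are the roots of the monic polynomial
\[
(w-1)^L-(-1)^Ny^{-1}w^{L-N}.
\]
Since $\Phi$ is symmetric in the $w_i$, it lies in $\Z[y,y^{-1}]$. As $y\to\infty$, every $w_i$ tends to $1$, so $\Phi(y)/y^M\to1$.

As $y\to0$, exactly $N$ of the $r_i$ tend to $1$, say those with $i\in I_0$, and the others tend to $0$. For $i\in I_0$ we have $|y|\,|w_i|^N=|r_i|^L\to1$, while for $i\notin I_0$ we have $w_i\to0$. Hence $|h_{I_0}|\to1$, and $h_I\to0$ for $I\ne I_0$. In particular $\Phi$ is bounded near $0$, so it is a polynomial.

For small $y\ne0$ the roots are simple, since $d(0)$ and $d(1)$ are non-zero. The function $h=h_{I_0}$ is single-valued and bounded there, so it extends holomorphically to $0$, with $|h(0)|=1$. By~\eqref{logder},
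\[
\frac{h'(y)}{h(y)}=\frac1{2\pi\sqrt{-1}}\oint_{|z-1|=1/2}\frac{\mathrm dz}{z(1-z)(f(z)-y)},
\]
because the integrand has residue $1/y$ at $z=1$ and residue $-1/(y\,d(r_i))$ at $z=r_i$. Letting $y\to0$, we obtain
\[
\frac{h'(0)}{h(0)}=\operatorname*{Res}_{z=1}\frac1{z^{L-N+1}(1-z)^{N+1}}=-\binom LN\ne0.
\]
So $1+h$ vanishes to order at most one at $0$. The same is true of $\Phi$, whose other factors tend to $1$.
\end{proof}

\begin{proposition}\label{prop:count}
At $p=0$ there are at least $M-1$ regular solutions. For every regular solution, the number $y$ in~\eqref{tasep} is a non-zero algebraic integer.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Phi}, the zeros of $\Phi$ are algebraic integers, and at least $M-1$ of them, counted with multiplicity, are non-zero. A regular solution has $y\neq0$ and $\Phi(y)=0$, which gives the second assertion.

Let $y_0\ne0$ be a zero of $\Phi$. By Lemma~\ref{lem:key} and~\eqref{logder}, the roots $r_i(y_0)$ are distinct, and every $h_I$ is holomorphic near $y_0$ with $h_I'(y_0)\ne0$. So the multiplicity of $y_0$ equals the number of sets $I$ with $h_I(y_0)=-1$. Each such pair $(y_0,I)$ gives the regular solution $\{r_i(y_0)\mid i\in I\}$, and different pairs give different solutions.
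\end{proof}

\subsection{Linear independence}

\begin{proposition}\label{prop:indep}
At $p=0$ there are exactly $M-1$ regular solutions, and their Bethe vectors together with $\mathbf 1$ form a basis of $\X$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:count}, it suffices to prove that these vectors are linearly independent. At $p=0$ we have $A_\sigma=\operatorname{sgn}(\sigma)\prod_i z_{\sigma(i)}^{N-i}(z_{\sigma(i)}-1)^{i-1}$, so the Vandermonde determinant gives
\[
u_{\vec z}(1,2,\dots,N)=(z_1\cdots z_N)^N\prod_{i<j}(z_j-z_i)\ne0.
\]

Let $e_k$ be the $k$th elementary symmetric polynomial, and put $\eps_J=\sum_{i\in J}\eps_i$ for $J\subseteq[N]$. By~\eqref{vector},
\[
e_k(\vec z)\,u_{\vec z}(x)=\sum_{|J|=k}u_{\vec z}(x+\eps_J).
\]
Suppose that $x\in\Omega$ but $x+\eps_J\notin\Omega$. Then some $i\in J$ has $x_{i+1}=x_i+1$ and has its cyclic successor outside $J$. Delete the least such $i$ from $J$. This does not change $u_{\vec z}(x+\eps_J)$, by~\eqref{boundary} with $p=0$ at the point $x+\eps_{J\setminus\{i\}}$. After finitely many deletions we reach a point $x^J\in\Omega$, which depends only on $x$ and $J$.

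For $k\in[N]$, define an operator $T_k$ on $\X$ by
\[
(T_ku)(x)=\sum_{|J|=k}u(x^J)\qquad\text{for } 1\le x_1<\dots<x_N\le L.
\]
We have shown that $T_ku_{\vec z}=e_k(\vec z)\,u_{\vec z}$, and clearly $T_k\mathbf 1=e_k(1,\dots,1)\,\mathbf 1$. The values of $e_1,\dots,e_N$ determine a solution up to reordering. Hence our vectors are non-zero eigenvectors, with distinct eigenvalues, of a generic linear combination of the $T_k$. They are therefore linearly independent.
\end{proof}

\subsection{Varying the hopping rate}\label{sec:deform}

Write~\eqref{bethe} as $G_j(\vec z,p)=(-1)^{N-1}$, where $G_j=z_j^L\prod_i S(z_i,z_j)/S(z_j,z_i)$. These functions are holomorphic in $(\vec z,p)$ near each regular solution. At $p=0$,
\[
G_j=(-1)^Nf(z_j)\prod_{i=1}^N\frac{z_i}{z_i-1},\qquad\text{so}\qquad
\frac{z_k(z_k-1)}{G_j}\,\frac{\partial G_j}{\partial z_k}=\delta_{jk}\,d(z_j)-1.
\]
At a regular solution, Proposition~\ref{prop:count} and Lemma~\ref{lem:key} give
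\[
\det\big[\delta_{jk}\,d(z_j)-1\big]_{j,k=1}^N=\bigg(1-\sum_{j=1}^N\frac1{d(z_j)}\bigg)\prod_{j=1}^Nd(z_j)\ne0.
\]
By the implicit function theorem, the $M-1$ regular solutions at $p=0$ extend to solutions that depend holomorphically on $p$ near $0$. Regularity and linear independence are open conditions. So, by Proposition~\ref{prop:indep} and Lemma~\ref{lem:ansatz}, the conclusion of Theorem~\ref{main} holds on a disc about $p=0$.

Finally, consider the set of all tuples $(p,\vec z^{\,(1)},\dots,\vec z^{\,(M-1)})$ such that each $\vec z^{\,(k)}$ is a regular solution for $p$ and
\[
\det\big(\mathbf 1,u_{\vec z^{\,(1)}},\dots,u_{\vec z^{\,(M-1)}}\big)\ne0.
\]
This set is constructible, meaning that it is a finite Boolean combination of zero sets of polynomials. Chevalley's theorem~\cite[Exercise~II.3.19]{Hartshorne} states that the image of a constructible set under a polynomial map $\C^m\to\C^n$ is constructible. Hence the values of $p$ for which the conclusion of Theorem~\ref{main} holds form a constructible subset of $\C$. Such a subset is finite or has finite complement, and this one contains a disc. Theorem~\ref{main} follows. \qed

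\section{Non-generic values of the hopping rate}\label{sec:nongeneric}

\begin{corollary}
The conclusion of Theorem~\ref{main} holds for $p=0$, for $p=1$, and for every transcendental $p$.
\end{corollary}

\begin{proof}
The case $p=0$ is Proposition~\ref{prop:indep}. Showing the rate as a subscript, we have $S_q(1/b,1/a)=S_p(a,b)/ab$. So the substitutions $\vec z\mapsto(1/z_N,\dots,1/z_1)$ and $x\mapsto(-x_N,\dots,-x_1)$ carry regular solutions and Bethe vectors for $p$ to those for $1-p$, the vectors being rescaled by non-zero factors. This gives the case $p=1$.

The constructible set in Section~\ref{sec:deform} is defined over $\mathbb Q$. The finite exceptional set is therefore stable under all field automorphisms of $\C$, and so consists of algebraic numbers.
\end{proof}

\appendix

\section{On the number of solutions}\label{sec:number}

Completeness does not require an upper bound on the number of solutions. However, the argument of~\cite{BDS} is phrased as an exact count, so we recover that as well. An upper bound of this kind is also given by Iwao~\cite{Iwao}, and we share with that work the use of a divisibility relation between polynomials, which is a form of Baxter's $TQ$ relation.

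\begin{proposition}
For all but finitely many $p$, there are exactly $M-1$ regular solutions. With the stationary solution, this makes $\binom LN$ solutions up to reordering.
\end{proposition}

\begin{proof}
We claim that any sequence of regular solutions $\vec z$ with $p\to0$ has a subsequence that converges to a regular solution at $p=0$. Given the claim, uniqueness in the implicit function theorem shows that for small $p$ the only regular solutions are those of Section~\ref{sec:deform}. The set of $p$ admitting at least $M$ regular solutions is constructible by Chevalley's theorem and misses a disc, so it is finite. With Theorem~\ref{main}, this proves the proposition.

To prove the claim, multiply the equations~\eqref{bethe} together to get $(z_1\cdots z_N)^L=1$. Put
\[
Q(t)=\prod_i(t-z_i),\qquad W(t)=t^L\prod_iS(z_i,t)+(-1)^N\prod_iS(t,z_i).
\]
By~\eqref{bethe}, $W$ vanishes at the distinct points $z_i$. So $W=QT$, where $T$ is a polynomial of degree $L$ whose leading coefficient $q^Nz_1\cdots z_N$ tends to $1$ in modulus. Pass to a subsequence along which each $z_i$ has a limit $\zeta_i\in\C\cup\{\infty\}$.

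\emph{The limits are finite and non-zero.} Divide each of the linear factors $t-z_i$, $S(z_i,t)$ and $S(t,z_i)$ by $\max(1,|z_i|)$. This rescales $Q$ and $W$ and leaves $T$ unchanged. Along a further subsequence, all the rescaled factors converge, and the limit of the rescaled $Q$ is non-zero. So $T$ converges at all but finitely many points, and hence coefficientwise, to a polynomial of degree $L$. The limit of the rescaled $W$ thus has degree at least $L>N$. If some $\zeta_i$ were $0$, then $S(z_i,t)\to0$, and this limit would have degree at most $N$. So no $\zeta_i$ is $0$. Since $|z_1\cdots z_N|=1$, none is $\infty$.

Now let $y=-\prod_i(\zeta_i-1)/\zeta_i$. The original $W$ tends to $(-t)^N\zeta_1\cdots\zeta_N\,(f(t)-y)$, so $\prod_i(t-\zeta_i)$ divides $f(t)-y$. If $y\ne0$, then $\Phi(y)=0$. Lemmas~\ref{lem:Phi} and~\ref{lem:key} then show that the $\zeta_i$ are distinct, so they form a regular solution, as claimed.

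\emph{The case $y=0$ does not occur.} In this case all $\zeta_i=1$, and the $L$th root of unity $z_1\cdots z_N$ is eventually equal to $1$. Consider the affine space of monic polynomials $Q$ of degree $N$ with $Q(0)=(-1)^N$. The remainder $R(Q,p)$ of $W$ on division by $Q$ depends polynomially on $Q$ and $p$. For $Q_0=(t-1)^N$, we have $R(Q_0,p)=0$ for every $p$. It suffices to show that the differential of $R(\,\cdot\,,0)$ at $Q_0$ is injective. For then $Q_0$ is the only nearby zero of $R(\,\cdot\,,p)$ for small $p$, which contradicts the regularity of $\vec z$.

At $p=0$ we have $W=t^L(t-1)^N+t^NQ(1)$, and the quotient at $Q=Q_0$ is $t^L$. A vector in the kernel of the differential is therefore a polynomial $P$ with $\deg P<N$ and $P(0)=0$ such that
\[
t^NP(1)\equiv t^LP(t)\pmod{(t-1)^N}.
\]
It follows that the derivative of $t^{L-N}P(t)$ is divisible by $t^{L-N}(t-1)^{N-1}$. This derivative has degree at most $L-2$, so it vanishes, and $P=0$.
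\end{proof}

\end{document}
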